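\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\aute}{\Aut_{\cale}}
\newcommand{\homf}{\Hom_{\calf}}
\newcommand{\nsg}{\trianglelefteq}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\title{A short proof of Oliver's reduction theorem for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D20. Secondary 20D10, 20D45}
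\keywords{Fusion systems, normal subsystems, hyperfocal subgroup,
$p$-solvable groups}

\begin{document}

\begin{abstract}
Let $\calf$ be a saturated fusion system over a $p$-group $S$, and let
$\cale$ be a normal subsystem over $T$ with $C_S(\cale)\le T$. Oliver proved
that $\calf^\infty=\cale^\infty$ if one of the groups $\autf(T)/\aute(T)$
and $\Out(T,\cale)$ is $p$-solvable. We give a shorter proof which stays
inside $\calf$. The part of his argument that depends on linking systems is
replaced by one application of coprime action.
\end{abstract}

\maketitle

A \emph{saturated fusion system} $\calf$ over a finite $p$-group $S$ is a
category modelled on the conjugation maps between subgroups of a Sylow
$p$-subgroup of a finite group. Like a finite group, it has a smallest
normal subsystem $O^p(\calf)$ of $p$-power index, and a smallest normal
subsystem $O^{p'}(\calf)$ of index prime to $p$. Applying these two
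operations in turn until nothing changes, one arrives at a subsystem
$\calf^\infty$.

Suppose that $\cale$ is a normal subsystem of $\calf$ over $T$, and put
$\Gamma=\autf(T)/\aute(T)$. In answer to a question of Aschbacher, Oliver
\cite[Theorem 2.3]{O1} showed that $\calf^\infty=\cale^\infty$ if
$C_S(\cale)\le T$ and either $\Gamma$ or $\Out(T,\cale)$ is $p$-solvable. A
gap in the proof was filled in \cite{O2}. The theorem is used in the study
of involution centralizers in simple $2$-fusion systems. We reprove it here,
in full, as Theorem \ref{t:main}.

The proof in \cite{O1,O2} first reduces to the case $\Gamma=1$. To finish,
it takes a centric linking system for $\cale$, extends it to a linking
system for Aschbacher's product $S\cale$, and uses the automorphism group of
the linking system to show that $S/T$ is abelian. It then makes a second
construction of a subsystem of index prime to $p$. We replace all of this by
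Proposition \ref{p:key}: if $\Gamma=1$, then the hyperfocal subgroup of
$\calf$ lies in $TC_S(\cale)$. The reason is that an automorphism $\alpha$
of order prime to $p$ which centralizes $T$ commutes with suitable
extensions of the generators of $\cale$, and these extensions must then fix
all commutators with $\alpha$. The theorem follows by an induction in which
one only has to keep $\cale$ normal. No linking systems, models, product
subsystems, or transitivity theorems for normality enter the proof.

Proposition \ref{p:key} is closely related to the inclusion
$\hyp(C_\calf(T))\le C_S(\cale)$, proved by Semeraro \cite[Theorem B]{Se}
and strengthened by Henke \cite[Proposition 1]{He}. Their proofs go through
Aschbacher's constrained local subsystems and the finite groups which model
them, and Semeraro's also uses a theorem of Gross. We need only a special
case, and prove it directly. The reduction steps in Section 1 follow
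Oliver's ideas; in particular, the map $\chi$ in Proposition \ref{p:p'} is
his. They are given streamlined proofs here, and no result of \cite{O1,O2}
is assumed. The facts about fusion systems that we quote are general ones,
all found in Parts I and II of \cite{AKO}, and are stated at the start of
Section 1.

All groups are finite, and maps are composed from right to left. We write
$c_x$ for the map $g\mapsto xgx^{-1}$, and $[P,\alpha]$ for the subgroup
generated by the elements $\alpha(x)x^{-1}$ with $x\in P$. A
\emph{$p'$-element} is one of order prime to $p$.

\section{Subsystems of $p$-power index and of index prime to $p$}

We use the terminology of \cite[Part I]{AKO}. Let $\calf$ be a fusion system
over $S$. A subgroup $P\le S$ is \emph{fully automized} if $\Aut_S(P)$ is a
Sylow $p$-subgroup of $\autf(P)$. It is \emph{receptive} if every
$\calf$-isomorphism $\varphi\colon Q\to P$ extends in $\calf$ to
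$N_\varphi=\{x\in N_S(Q)\mid\varphi c_x\varphi^{-1}\in\Aut_S(P)\}$. The
system is \emph{saturated} if every subgroup is $\calf$-conjugate to one
with both properties. In that case, a subgroup is receptive exactly when it
is fully centralized, and has both properties exactly when it is fully
normalized. Moreover, each $P\le S$ is carried to a fully normalized
subgroup by some morphism defined on $N_S(P)$ \cite[I.2.5, I.2.6]{AKO}.

A subgroup $P$ is \emph{centric} if $C_S(Q)\le Q$ for all $\calf$-conjugates
$Q$ of $P$, and \emph{radical} if $O_p(\Out_\calf(P))=1$. Let $\calf^c$ be
the set of centric subgroups, and $\calf^{cr}$ the set of those which are
also radical. Centric subgroups are fully centralized, and their overgroups
are centric.

\begin{Defi}\label{d:normal}
Let $\cale\le\calf$ be saturated fusion systems over $T\le S$. We write
$\cale\nsg\calf$, and call $\cale$ \emph{normal}, if
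\begin{enumerate}[\rm(i)]
\item $T$ is strongly closed in $\calf$;
\item $\autf(T)$ normalizes $\cale$;
\item every $\varphi\in\homf(P,T)$ with $P\le T$ has the form
$\alpha\varphi_0$, with $\alpha\in\autf(T)$ and
$\varphi_0\in\Hom_\cale(P,T)$; and
\item every element of $\aute(T)$ extends to some
$\beta\in\autf(TC_S(T))$ with $[C_S(T),\beta]\le Z(T)$.
\end{enumerate}
\end{Defi}

By (ii) and (iii), $\cale^c$ is closed under $\calf$-conjugacy. Given (i),
conditions (ii) and (iii) together are equivalent to \emph{strong
invariance}: $\psi\varphi\psi^{-1}\in\Mor(\cale)$ whenever $P\le Q\le T$,
$\varphi\in\Hom_\cale(P,Q)$ and $\psi\in\homf(Q,T)$ \cite[Proposition
I.6.4]{AKO}. This has the following consequence.
\begin{enumerate}[\rm(N)]
\item If $\cale\nsg\calf$, and $\cald$ is saturated with
$\cale\le\cald\le\calf$, then $\cale\nsg\cald$ provided that (iv) holds in
$\cald$. This proviso is automatic when $\cald$ is a system over $T$.
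\end{enumerate}

The \emph{hyperfocal subgroup} $\hyp(\calf)\nsg S$ is generated by the
groups $[P,\alpha]$, for $P\le S$ and $p'$-elements $\alpha\in\autf(P)$. A
subsystem $\cald$ over $U$ has \emph{$p$-power index} if $U\ge\hyp(\calf)$
and $\Aut_\cald(P)\ge O^p(\autf(P))$ for all $P\le U$. It has \emph{index
prime to $p$} if $U=S$ and $\Aut_\cald(P)\ge O^{p'}(\autf(P))$ for all $P$.
Every normal subsystem $\cald$ over $S$ has index prime to $p$. Indeed, by
strong invariance we may take $P$ to be fully normalized in $\calf$, and
then $\Aut_\cald(P)$ is normal in $\autf(P)$ and contains a Sylow
$p$-subgroup.

\begin{Thm}\label{t:std}
Let $\calf$ be a saturated fusion system over $S$.
\begin{enumerate}[\rm(a)]
\item \textup{(Alperin's theorem \cite[I.3.5, I.3.6]{AKO})} $\calf$ is
generated by $\autf(S)$ and the groups $O^{p'}(\autf(P))$ for fully
normalized $P\in\calf^{cr}$.
\item \textup{(\cite[II.5.12]{AKO})} If $T$ is strongly closed and
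$\alpha\in\autf(P)$, then the automorphism of $PT/T$ induced by $\alpha$ is
also induced by an element of $\autf(PT)$.
\item \textup{(\cite[I.7.4]{AKO})} If $\hyp(\calf)\le U\nsg S$, then the
system $\calf_U$ over $U$ generated by $\Inn(U)$ and the groups
$O^p(\autf(P))$, $P\le U$, is the unique saturated subsystem of $p$-power
index over $U$, and $\calf_U\nsg\calf$.
\item \textup{(\cite[I.7.7]{AKO})} There is a smallest normal subsystem
$O^{p'}(\calf)$ of index prime to $p$.
\end{enumerate}
\end{Thm}

Point (a) is often stated with the full groups $\autf(P)$. The form above
follows by downward induction on $|P|$: by the Frattini argument, $\autf(P)$
is generated by $O^{p'}(\autf(P))$ and elements which normalize
$\Aut_S(P)$, and the latter extend to $N_S(P)$.

\begin{Thm}[{\cite[Theorem 2.2]{BCGLO}, \cite[I.3.10]{AKO}}]\label{t:sat}
Let $\cald$ be a fusion system over $S$, generated by morphisms between the
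members of a set $\calh$ of subgroups closed under $\cald$-conjugacy.
Suppose that each member of $\calh$ is $\cald$-conjugate to a subgroup which
is fully automized and receptive in $\cald$, and that each $\cald$-centric
subgroup outside $\calh$ is $\cald$-conjugate to some $P$ with
$\Out_S(P)\cap O_p(\Out_\cald(P))\ne1$. Then $\cald$ is saturated.
\end{Thm}

We also use three elementary facts on coprime action
\cite[8.2.2, 8.2.7]{KS}.
\begin{enumerate}[\rm(G1)]
\item If $Q$ is normal in a $p$-group $X$, then the automorphisms of $X$
which are trivial on $Q$ and on $X/Q$ form a $p$-group.
\item If $X$ is a $p$-group and $\alpha\in\Aut(X)$ is a $p'$-element, then
$[X,\alpha]=[[X,\alpha],\alpha]$.
\item If $K$ is a normal $p$-subgroup of a group $G$, $\alpha\in G$ is a
$p'$-element, and $\beta\in G$ satisfies $[\alpha,\beta]\in K$, then some
element of $\beta K$ commutes with $\alpha$.
\end{enumerate}

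Put $O^p(\calf)=\calf_{\hyp(\calf)}$ and
$\calf^{(1)}=O^{p'}(O^p(\calf))$. Repeating the operation
$\calf\mapsto\calf^{(1)}$ gives a descending sequence, whose eventual value
is $\calf^\infty$. The first lemma corresponds to \cite[Lemma 1.13]{O1}.

\begin{Lem}\label{l:step}
If $\cald\nsg\calf$ has $p$-power index or index prime to $p$, then
$\cald^\infty=\calf^\infty$.
\end{Lem}

\begin{proof}
Put $V=\hyp(\calf)$, and note that $\hyp(\cald)\le V$. If $\cald$ has
$p$-power index, then it contains every $p'$-element of $\autf(P)$ for
$P\le V$. So $\hyp(\cald)=V$ by (G2), and $O^p(\cald)=O^p(\calf)$. This
settles the first case.

For the second, we use induction on $|\Mor(\calf)|$, and may assume that
$\cald\ne\calf$. The subsystem $\cald_V$ of $\calf_V$ is strongly invariant
in $\cald$. It is also normalized by $\autf(S)$, since $\cald$ and $V$ are.
By condition (iii) for $\cald\nsg\calf$, it is therefore strongly invariant
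in $\calf$, and so $\cald_V\nsg\calf_V$. Both are systems over $V$, so
$\calf^{(1)}=O^{p'}(\calf_V)\le\cald_V$, and $\calf^{(1)}\nsg\cald_V$ by
(N). The first case and the induction hypothesis now give
$\cald^\infty=(\cald_V)^\infty=(\calf^{(1)})^\infty=\calf^\infty$.
\end{proof}

For the rest of the paper, $\cale\nsg\calf$ are saturated fusion systems
over $T\nsg S$, and
\[ \Gamma=\autf(T)/\aute(T). \]
The next two lemmas prepare the construction of a subsystem of index prime
to $p$ in which $\cale$ is normal.

\begin{Lem}\label{l:order}
If $\alpha\in\autf(T)$, and $\alpha|_Q\in\Mor(\cale)$ for some
$Q\in\cale^c$, then the class of $\alpha$ in $\Gamma$ has $p$-power order.
\end{Lem}

\begin{proof}
We use induction on $|T:Q|$, the case $Q=T$ being clear. Otherwise
$N=N_T(Q)>Q$. The subgroup $\alpha(Q)$ is centric and hence receptive in
$\cale$, and $\alpha c_x\alpha^{-1}=c_{\alpha(x)}$ for $x\in N$. So
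$\alpha|_Q$ extends to some $\gamma\in\Hom_\cale(N,T)$. The map
$\delta=\alpha^{-1}\gamma$ is the identity on $Q$, whence
$\delta(x)\in xC_T(Q)\subseteq xQ$ for $x\in N$. By (G1), $\delta$ is an
automorphism of $N$ whose order $q$ is a power of $p$. The relation
$\delta^q=\Id_N$ can be rewritten as
\[ \alpha^q|_N=(\alpha^{q-1}\gamma\alpha^{1-q})\cdots
(\alpha\gamma\alpha^{-1})\,\gamma, \]
and each factor on the right lies in $\cale$. Now apply the induction
hypothesis to $\alpha^q$ and $N$.
\end{proof}

Put
\[ \calh=\{P\le S\mid P\cap T\in\cale^c\}. \]
This set is closed under $\calf$-conjugacy and overgroups. The following
fact is well known (compare \cite[Lemma 1.7]{O1}).

\begin{Lem}\label{l:cr}
$\calf^{cr}\subseteq\calh$.
\end{Lem}

\begin{proof}
Let $P\in\calf^{cr}$ and $Q=P\cap T$. After applying a morphism defined on
$N_S(Q)\ge P$, we may assume that $Q$ is fully normalized in $\calf$. If
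$C_T(Q)\nleq P$, then $P$ is a proper subgroup of the $p$-group $PC_T(Q)$,
so some $x\in C_T(Q)\smallsetminus P$ normalizes $P$. As $c_x$ is trivial on
$Q$ and on $P/Q$, (G1) gives $c_x\in O_p(\autf(P))=\Inn(P)$. Hence
$x\in PC_S(P)=P$, a contradiction. Thus $C_T(Q)=Z(Q)$. Since $Q$ is
receptive in $\calf$ and $T$ is strongly closed, $C_T(Q')$ embeds in $Z(Q)$
for every conjugate $Q'$ of $Q$. So $C_T(Q')=Z(Q')$, and $Q\in\cale^c$.
\end{proof}

The next proposition is a form of \cite[Proposition 1.8]{O1}, as completed
in \cite{O2}. We do not require the members of $\calh$ to be centric in
$\calf$, and this makes the normality of $\cale$ in the new system
immediate.

\begin{Prop}\label{p:p'}
If $O^{p'}(\Gamma)\ne\Gamma$, then there is a proper subsystem
$\cald\nsg\calf$ of index prime to $p$ with $\cale\nsg\cald$.
\end{Prop}

\begin{proof}
Put $\Delta=\Gamma/O^{p'}(\Gamma)$. For a morphism $\varphi$ of $\calf$ with
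source $P\in\calh$, write $\varphi|_{P\cap T}=\alpha\varphi_0$ as in (iii),
and let $\chi(\varphi)$ be the image of $\alpha$ in $\Delta$. If also
$\alpha\varphi_0=\alpha'\varphi_0'$, then $\alpha^{-1}\alpha'$ restricts to
a morphism of $\cale$ on $\varphi_0'(P\cap T)\in\cale^c$. So $\chi$ is well
defined by Lemma \ref{l:order}. It is multiplicative by (ii), and is
unchanged when a morphism is restricted to a member of $\calh$. Since
$\Delta$ has order prime to $p$, $\chi$ is trivial on $O^{p'}(\autf(P))$ for
all $P\in\calh$, and in particular on $\Inn(S)$.

Let $\cald$ be the fusion system over $S$ generated by $\chi^{-1}(1)$. By
these properties of $\chi$, a morphism of $\calf$ with source in $\calh$
lies in $\cald$ if and only if $\chi$ is trivial on it. As
$\chi(\autf(T))=\Delta\ne1$, we have $\cald\ne\calf$.

The group $\autf(S)$ normalizes $\cald$, and together they generate $\calf$
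by Theorem \ref{t:std}(a) and Lemma \ref{l:cr}. So every morphism of $\calf$
has the form $\alpha\varphi_0$ with $\alpha\in\autf(S)$ and
$\varphi_0\in\Mor(\cald)$. Since $\autf(S)$ permutes the fully normalized
subgroups, every subgroup of $S$ is $\cald$-conjugate to a subgroup $P$
which is fully normalized in $\calf$. We check the conditions of Theorem
\ref{t:sat} for such $P$.
\begin{itemize}
\item If $P\in\calh$, then $P$ is fully automized and receptive in $\calf$.
The same holds in $\cald$, because extending a morphism does not change the
value of $\chi$.
\item If $P\notin\calh$ and $P$ is $\cald$-centric, then $P$ is
$\calf$-centric, being fully centralized in $\calf$. By Lemma \ref{l:cr},
$O_p(\Out_\calf(P))\ne1$. This group lies in the Sylow subgroup $\Out_S(P)$,
and hence also in $O_p(\Out_\cald(P))$.
\end{itemize}
Thus $\cald$ is saturated. It is a system over $S$ satisfying (ii) and
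(iii), so it is normal of index prime to $p$.

Finally, $\chi$ is trivial on the morphisms of $\cale$ between members of
$\cale^c$, which generate $\cale$. It is also trivial on the extensions
$\beta$ in (iv). So $\cale\le\cald$, and $\cale\nsg\cald$ by (N).
\end{proof}

For subsystems of $p$-power index, the relevant subgroup is
\[ U=T\,\hyp(\calf)\nsg S. \]
If a $p'$-element $\alpha\in\autf(P)$ is given, then the element of
$\autf(PT)$ in Theorem \ref{t:std}(b) can be replaced by its $p'$-part.
Hence
\begin{equation}\label{e:U}
U=T\bigl\langle [P,\alpha]\bigm| T\le P\le S,\ \alpha\in\autf(P)
\text{ a $p'$-element}\bigr\rangle.
\end{equation}
Point (a) below was observed in \cite{O2}, and (b) corresponds to
\cite[Proposition 1.11]{O1}.

\begin{Prop}\label{p:p}
\textup{(a)} $\cale\nsg\calf_U$. \textup{(b)} If $U=S$, then
$O^p(\Gamma)=\Gamma$.
\end{Prop}

\begin{proof}
(a) If $Q$ is fully normalized in $\cale$, then
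$\aute(Q)=O^p(\aute(Q))\Aut_T(Q)$ lies in $\calf_U$. So $\cale\le\calf_U$ by
Alperin's theorem. The extensions $\beta$ in (iv) form a group $A$ which
maps onto $\aute(T)$, so $O^p(A)$ maps onto $O^p(\aute(T))$. The elements of
$O^p(A)$ leave $TC_U(T)$ invariant, and restrict to elements of
$O^p(\autf(TC_U(T)))$, which lie in $\calf_U$. As
$\aute(T)=O^p(\aute(T))\Inn(T)$, condition (iv) holds in $\calf_U$, and (N)
applies.

(b) Conjugation defines a homomorphism $\rho\colon S\to\Gamma/O^p(\Gamma)$,
which is onto because $T$ is fully normalized in $\calf$. It is trivial on
$T$. For $P$ and $\alpha$ as in \eqref{e:U}, the $p'$-element $\alpha|_T$
has trivial image in $\Gamma/O^p(\Gamma)$, and
$c_{\alpha(x)}=\alpha c_x\alpha^{-1}$ on $T$ for $x\in P$. So $\rho$ is
trivial on $[P,\alpha]$, and hence on $U$.
\end{proof}

\section{Centralizers and the reduction theorem}

For $R\le S$, the \emph{centralizer} $C_\calf(R)$ is the fusion system over
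$C_S(R)$ whose morphisms $Q\to Q'$ are those which extend to a morphism
$QR\to Q'R$ of $\calf$ that is the identity on $R$. Let $C_S(\cale)$ be the
subgroup generated by all $R\le C_S(T)$ with $\cale\le C_\calf(R)$. By
\cite[6.7]{As} it is the largest such $R$, but we do not need this.

The following proposition takes the place of the linking system argument.
The groups $A_Q$ in its proof are variants of the groups $A^\circ(P)$ which
appear in \cite[Section 4]{He}.

\begin{Prop}\label{p:key}
If $\Gamma=1$, then $\hyp(\calf)\le TC_S(\cale)$.
\end{Prop}

\begin{proof}
Put $C=C_S(T)$. Since $\Inn(T)$ is a Sylow $p$-subgroup of
$\aute(T)=\autf(T)$, we have $\Aut_S(T)=\Inn(T)$, and so $S=TC$. Each
$Q\in\cale^c$ contains $C\cap T=Z(T)$, so $QC\cap T=Q$, and $\autf(QC)$
leaves $Q$ invariant. Define
\[ A_Q=\{\beta\in\autf(QC)\mid\beta\text{ is trivial on }QC/Q\}
\nsg\autf(QC). \]

\smallskip\noindent\textbf{Step 1.} \emph{Every morphism of $\cale$ is a
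composite of restrictions of the maps $\beta|_Q$, for $Q\in\cale^c$ and
$\beta\in A_Q$.}

For $Q\in\cale^c$, the group $C_S(Q)=C_T(Q)C=Z(Q)C$ has order
$|Z(Q)||C|/|Z(T)|$. This number is the same for all $\calf$-conjugates of
$Q$, so $Q$ is fully centralized, and hence receptive, in $\calf$. As
$QC_S(Q)=QC$, the restriction map $\autf(QC)\to\autf(Q)$ is onto. The image
of $A_Q$ is therefore normal in $\autf(Q)$. It contains $\Aut_T(Q)$, since
$T$ centralizes $C$. So it contains $O^{p'}(\aute(Q))$ if $Q$ is fully
normalized in $\cale$. When $Q=T$, it contains all of $\aute(T)$ by (iv).
The claim now follows from Theorem \ref{t:std}(a).

\smallskip\noindent\textbf{Step 2.} By \eqref{e:U}, it suffices to prove
that $[P,\alpha]\le TC_S(\cale)$ when $T\le P\le S$ and $\alpha\in\autf(P)$
is a $p'$-element. This depends only on the action of $\alpha$ on $P/T$.
Since $\Gamma=1$, some $\eta\in A_T$ agrees with $\alpha$ on $T$, and $\eta$
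is trivial on $S/T$. After replacing $\alpha$ by the $p'$-part of
$\eta^{-1}\alpha\in\autf(P)$, we may thus assume that $\alpha|_T=\Id$.

Put $Y=P\cap C=C_P(T)$ and $R=[Y,\alpha]\le Y$. Then $P=TY$, so
$[P,\alpha]\le TR$. We finish by showing that $\cale\le C_\calf(R)$.

Let $Q\in\cale^c$ and $\beta\in A_Q$. Both $\alpha$ and $\beta$ leave
$X=QY$ invariant, and we regard them as elements of $\autf(X)$. Let $K$ be
the group of elements of $\autf(X)$ which are trivial on $Q=X\cap T$ and on
$X/Q$. It is a normal $p$-subgroup by (G1). It contains $[\alpha,\beta]$,
because $\alpha$ is trivial on $Q$ and $\beta$ is trivial on $X/Q$. By (G3),
some $\beta'\in\beta K$ commutes with $\alpha$. For $x\in Y$, we have
$\beta'(x)=xz$ with $z\in Q$, and therefore
\[ \beta'\bigl(\alpha(x)x^{-1}\bigr)=\alpha(xz)(xz)^{-1}=\alpha(x)x^{-1}. \]
Thus $\beta'$ extends $\beta|_Q$ and is the identity on $R$. In other words,
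$\beta|_Q$ is a morphism of $C_\calf(R)$. By Step 1, $\cale\le C_\calf(R)$,
and so $R\le C_S(\cale)$.
\end{proof}

Let $\Aut(T,\cale)$ be the group of automorphisms of $T$ which normalize
$\cale$, and put $\Out(T,\cale)=\Aut(T,\cale)/\aute(T)$. We can now prove
Oliver's theorem.

\begin{Thm}[{\cite[Theorem 2.3]{O1}}]\label{t:main}
Let $\calf$ be a saturated fusion system over $S$, and let $\cale$ be a
normal subsystem over $T$ with $C_S(\cale)\le T$. Suppose that at least one
of the groups $\autf(T)/\aute(T)$ and $\Out(T,\cale)$ is $p$-solvable. Then
there is a chain
\[ \cale=\calf_0\nsg\calf_1\nsg\cdots\nsg\calf_m=\calf \]
in which each term has $p$-power index or index prime to $p$ in the next,
and $\calf^\infty=\cale^\infty$.
\end{Thm}

\begin{proof}
By (ii), $\Gamma$ is a subgroup of $\Out(T,\cale)$, so it is $p$-solvable in
both cases. By Lemma \ref{l:step}, it suffices to find the chain. We use
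induction on $|\Mor(\calf)|$.

If $\cale\nsg\cald\le\calf$, then the hypotheses pass to the pair
$\cale\nsg\cald$: the group $\Aut_\cald(T)/\aute(T)$ is a subgroup of
$\Gamma$, and $\cale\le C_\cald(R)$ implies $\cale\le C_\calf(R)$. So we are
done by induction if $\cale$ is normal in a proper normal subsystem of
$p$-power index or of index prime to $p$. Proposition \ref{p:p}(a) provides
one if $U\ne S$, and Proposition \ref{p:p'} provides one if
$O^{p'}(\Gamma)\ne\Gamma$.

Suppose then that $U=S$ and $O^{p'}(\Gamma)=\Gamma$. By Proposition
\ref{p:p}(b), also $O^p(\Gamma)=\Gamma$. Since $\Gamma$ is $p$-solvable,
this forces $\Gamma=1$. Proposition \ref{p:key} now gives
\[ S=T\,\hyp(\calf)\le TC_S(\cale)=T. \]
As $S=T$ and $\autf(T)=\aute(T)$, condition (iii) says that $\calf=\cale$,
and we take $m=0$.
\end{proof}

\end{document}
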